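\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{times}
\usepackage{paralist}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Lipschitz estimate in Herglotz' variational principle]{A short proof of the Lipschitz estimate in Herglotz' variational principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49K15, 49N60, 35F21}
\keywords{Herglotz' variational principle, Lipschitz regularity, Erdmann condition, viscosity solution.}

\begin{document}

\begin{abstract}
Cannarsa, Cheng, Jin, Wang and Yan proved that minimizers of the time-dependent Herglotz problem obey a uniform Lipschitz estimate, the Erdmann condition and the Herglotz equation. We give a short, self-contained proof of their theorem. It uses one variation, which leaves the velocity unchanged wherever it is large. Both necessary conditions come from the same computation, with no convexity, no measurable selection and no generalized du Bois-Reymond lemma, and the growth assumption on $L_v$ turns out to be superfluous. We also recover the Lax-Oleinik formula for Hamilton-Jacobi equations of contact type.
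\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The direct method of the calculus of variations produces minimizers that are merely absolutely continuous. Near such a curve the action may be infinite, so even the first variation needs justification. For integral functionals, the conditions under which minimizers are Lipschitz and solve the Euler-Lagrange equation are well understood (see, for instance, \cite{Cesari,CV,AAB,DMF,BM}).

In the variational principle of Herglotz, the action of a curve $\xi$ is instead accumulated by a differential equation, $\dot u_\xi=L(s,\xi,\dot\xi,u_\xi)$. A Lipschitz estimate for the minimizers was obtained in \cite{CCWY} for autonomous $L$, under an extra condition of polynomial growth type. Cannarsa, Cheng, Jin, Wang and Yan \cite{CCJWY} removed that condition and allowed $L$ to depend on time. For later work on Hamilton-Jacobi equations based on this principle, see \cite{HCHZ,CHW}. The aim of this note is to give a simpler proof of the theorem of \cite{CCJWY}.

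\subsection{Assumptions on $L$}

Throughout, $L=L(t,x,v,r)$ is a $C^1$ function on $\R\times\R^n\times\R^n\times\R$. The hypotheses of \cite{CCJWY} involve superlinear functions $\theta_0,\overline\theta_0:[0,\infty)\to[0,\infty)$ and nonnegative functions $c_0,c_1,K,C_1,C_2\in L^\infty_{\rm loc}(\R)$. They are (L1)--(L3) below, together with one of (L4), (L4').
\begin{itemize}
\item[(L1)] $L$ is strictly convex in $v$.
\item[(L2)] $\theta_0(|v|)-c_0(t)\leqslant L(t,x,v,0)\leqslant\overline\theta_0(|v|)+c_1(t)$.
\item[(L3)] $|L_r|\leqslant K(t)$.
\item[(L4)] $|L_t|\leqslant C_1(t)+C_2(t)L$.
\item[(L4')] $\max\{|L_x|,|L_v|\}\leqslant C_1(t)+C_2(t)L$.
\end{itemize}

Time will range over a compact interval $[a,b]$, so we take $c_0,c_1,K$ to be constants. Of (L4) and (L4') we retain only the respective consequences
\begin{align}
|L_t|&\leqslant C(1+|L|),\label{Gt}\\
|L_x|&\leqslant C(1+|L|),\label{Gx}
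\end{align}
with $C$ constant. It is convenient to encode (L2) in the finite, nondecreasing function
\[
\Theta(m)=c_0+c_1+\inf_{m'\geqslant m}\overline\theta_0(m')+\sup_{m'\geqslant0}\big(mm'-\theta_0(m')\big)^+,\qquad m\geqslant 0.
\]
A convex function on a ball attains its maximum on the boundary, so (L1)--(L3) give
\begin{equation}\label{eq:growth}
N|v|-\Theta(N)-K|r|\leqslant L(t,x,v,r)\leqslant\Theta(|v|)+K|r|\qquad\text{for all }N\geqslant0.
\end{equation}
In particular $|L|\leqslant\Theta(|v|)+K|r|$.

\subsection{Herglotz' variational principle}

Given $a<b$, $x,y\in\R^n$ and $u\in\R$, let $\Gamma$ be the set of absolutely continuous curves $\xi:[a,b]\to\R^n$ from $x$ to $y$. Call $\xi\in\Gamma$ \emph{admissible} if the problem
\begin{equation}\label{eq:ODE}
\dot u_\xi(s)=L(s,\xi(s),\dot\xi(s),u_\xi(s))\quad\text{a.e. on }[a,b],\qquad u_\xi(a)=u,
\end{equation}
has an absolutely continuous solution. By (L3) and Carath\'eodory's theorem on differential equations, this happens exactly when $L(s,\xi,\dot\xi,w)$ is integrable for some bounded measurable function $w$, and the solution is then unique. A \emph{minimizer} is an admissible curve at which
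\[
J(\xi)=u_\xi(b)-u=\int_a^bL(s,\xi,\dot\xi,u_\xi)\,ds
\]
is least. Minimizers exist under (L1)--(L3); a short proof is in Appendix \ref{sec:existence}.

\subsection{Erdmann condition and Herglotz equation}

Along a minimizer $\xi$, we write $L(s)$, $L_t(s)$, and so on, for the values at $(s,\xi(s),\dot\xi(s),u_\xi(s))$. The momentum, the energy and the integrating factor are
\[
p(s)=L_v(s),\qquad E(s)=p(s)\cdot\dot\xi(s)-L(s),\qquad\lambda(s)=e^{-\int_a^sL_r(\sigma)\,d\sigma}.
\]
The following statement contains Theorems 2.2, 2.3, 2.5 and Corollaries 2.6, 2.7 of \cite{CCJWY}.\footnote{Numbers refer to the arXiv version. In Theorem 2.3 there, the function said to be absolutely continuous is printed as $L_x$; it should read $L_v$.}

\begin{The}\label{main}
Assume {\rm(L1)--(L3)} and one of \eqref{Gt}, \eqref{Gx}; in particular, either {\rm(L4)} or {\rm(L4')} suffices. Let $|x-y|\leqslant R$ and let $\xi$ be any minimizer.
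\begin{enumerate}[\rm(a)]
\item We have
\[
\operatorname*{ess\,sup}_{s\in[a,b]}|\dot\xi(s)|\leqslant F\big(b-a,R/(b-a)\big),
\]
where $F:[0,\infty)^2\to[0,\infty)$ is continuous, nondecreasing in each variable and superlinear in the second. It depends only on $\Theta$, $K$, $C$ and an upper bound for $|u|$.
\item The functions $\xi$, $u_\xi$, $p$ and $E$ are of class $C^1$, and the Erdmann condition and the Herglotz equation hold on $[a,b]$:
\begin{equation}\label{eq:both}
\frac d{ds}(\lambda E)=-\lambda L_t,\qquad\frac d{ds}L_v=L_x+L_rL_v.
\end{equation}
\end{enumerate}
\end{The}

As in \cite[Remark 1.1]{CCJWY}, the position of the interval $[a,b]$ enters $F$ only through the constants in the assumptions.

The proof in \cite{CCJWY} perturbs the velocity at almost every time, by an amount that a measurable selection theorem keeps small enough for the action to stay finite. Convexity estimates then justify differentiation under the integral. Next, $E$ or $p$ is shown to be integrable, and a generalized du Bois-Reymond lemma, proved with Lusin's theorem, deals with the restricted class of test functions. The cases (L4) and (L4') are treated by separate computations. We proceed as follows.
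\begin{enumerate}[(1)]
\item We displace the graph of $\xi$ in a fixed direction of space-time, by an amount whose derivative vanishes outside $S=\{|\dot\xi|\leqslant k\}$. On $S$ everything is bounded. Outside $S$ the velocity does not change, so the behaviour of $L$ in $v$ is irrelevant. The time direction gives the Erdmann condition and the space directions give the Herglotz equation.
\item In the resulting identity, $E$ and $p$ appear only on $S$, where they are bounded. Their integrability is therefore never in question, and one explicit test function finishes the argument.
\item One convexity inequality shows that a bound on $E$ gives a bound on $p$, and that a bound on $p$ gives a bound on $\dot\xi$. The two cases thus share one Lipschitz estimate.
\end{enumerate}
Apart from the solvability of \eqref{eq:ODE}, the tools are Gronwall's inequality and dominated convergence.

The ingredients have a long history. For integral functionals, the du Bois-Reymond equations for absolutely continuous minimizers go back to Tonelli and McShane, whose proofs were simplified by Reid \cite{Reid}; see also \cite[Chapter 2]{Cesari} and \cite{FM}. Varying the velocity only where it is bounded is a device of that classical theory, and so is our final test function. Deducing a velocity bound from these equations is also standard \cite{CV,AAB}. The linear equation that compares two solutions of \eqref{eq:ODE} is taken from \cite{CCWY,CCJWY}, and Lemma \ref{apriori} condenses their a priori estimates. Our contribution is the observation that the classical truncation is compatible with the implicit definition of $J$ and removes all the summability problems at once. One can also approach Herglotz' problem through the maximum principle \cite{SMT}, but controls not known to be bounded call for refined versions of that principle (see \cite{Torres}). We use no result of that kind.

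\subsection{Hamilton-Jacobi equations of contact type}

Let $H(t,x,p,r)=\sup_v\{p\cdot v-L(t,x,v,r)\}$. The main application in \cite{CCJWY} is a Lax-Oleinik formula for
\begin{equation}\label{HJ}\tag{HJ}
D_tU+H(t,x,D_xU,U)=0\quad\text{in }(0,\infty)\times\R^n,\qquad U(0,\cdot)=\phi .
\end{equation}
For completeness we derive it from Theorem \ref{main}.

Section \ref{sec:main} contains the entire proof of Theorem \ref{main}, a priori bounds included, and uses nothing that comes after it. Section \ref{sec:HJ} treats \eqref{HJ}, and Appendix \ref{sec:existence} treats existence.

\section{Necessary conditions and Lipschitz estimates}\label{sec:main}

\subsection{A balance law}

For $\nu=(\nu_0,\bar\nu)\in\R\times\R^n$, put $\partial_\nu L=\nu_0L_t+\bar\nu\cdot L_x$. The next result uses neither (L1) nor (L2).

\begin{The}\label{balance}
Assume {\rm(L3)}, and let $\xi$ be a minimizer. Suppose either that $\xi$ is Lipschitz, or that $|\partial_\nu L|\leqslant C(1+|L|)$ on $[a,b]\times\R^n\times\R^n\times\R$. Then
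\[
\Phi(s)=\lambda(s)\big(\bar\nu\cdot p(s)-\nu_0E(s)\big)-\int_a^s\lambda(\sigma)\,\partial_\nu L(\sigma)\,d\sigma
\]
is almost everywhere equal to a constant.
\end{The}

\begin{proof}
Since $L(s)=\dot u_\xi(s)$ is integrable, so is $\partial_\nu L(s)$ under either hypothesis, and $\Phi$ is well defined. Take $k$ so large that $S=\{s:|\dot\xi(s)|\leqslant k\}$ has positive measure, and full measure if $\xi$ is Lipschitz. Let $\beta$ be a bounded measurable real function with
\begin{equation}\label{eq:beta}
\beta=0\ \text{ outside }S,\qquad\int_a^b\beta\,ds=0,
\end{equation}
and put $\gamma(s)=\int_a^s\beta$. Fix $\varepsilon_0>0$ with $\varepsilon_0|\nu_0|\,\|\beta\|_\infty\leqslant1/2$, and let $|\varepsilon|\leqslant\varepsilon_0$.

\medskip
\noindent\textbf{Step I: The variation.} Move each point $(s,\xi(s))$ of the graph by $\varepsilon\gamma(s)\nu$. The new time $\tau(s)=s+\varepsilon\nu_0\gamma(s)$ fixes $a$ and $b$, and $\dot\tau=1+\varepsilon\nu_0\beta\in[1/2,3/2]$. So $\tau$ is a bi-Lipschitz map of $[a,b]$ onto itself, and $\eta\circ\tau=\xi+\varepsilon\gamma\bar\nu$ defines a curve $\eta\in\Gamma$. After the change of time $\tau$, the right-hand side of \eqref{eq:ODE} for $\eta$ becomes
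\[
f(\varepsilon,s,r)=(1+\varepsilon\nu_0\beta)\,L\Big(s+\varepsilon\nu_0\gamma,\ \xi+\varepsilon\gamma\bar\nu,\ \frac{\dot\xi+\varepsilon\beta\bar\nu}{1+\varepsilon\nu_0\beta},\ r\Big).
\]
Write $f_\varepsilon(s)=f(\varepsilon,s,u_\xi(s))$. For almost every $s$, this is a $C^1$ function of $\varepsilon$, with
\begin{equation}\label{eq:derivative}
f_0(s)=L(s),\qquad\partial_\varepsilon f_\varepsilon(s)\big|_{\varepsilon=0}=(\bar\nu\cdot p-\nu_0E)\,\beta+\partial_\nu L\;\gamma .
\end{equation}

\medskip
\noindent\textbf{Step II: An integrable bound.} We claim that $|\partial_\varepsilon f_\varepsilon|\leqslant g$ for some $g\in L^1([a,b])$ independent of $\varepsilon$. For $s\in S$, the arguments of $L$ stay in a compact set, so a constant will do. This settles the Lipschitz case. For $s\notin S$ we have $\beta(s)=0$, hence
\[
f_\varepsilon(s)=L(s+\varepsilon\nu_0\gamma,\ \xi+\varepsilon\gamma\bar\nu,\ \dot\xi,\ u_\xi).
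\]
With $c=C\|\gamma\|_\infty$, the hypothesis on $\partial_\nu L$ and then Gronwall's inequality in $\varepsilon$ give
\[
|\partial_\varepsilon f_\varepsilon(s)|\leqslant c\,(1+|f_\varepsilon(s)|)\leqslant c\,e^{c\varepsilon_0}(1+|L(s)|).
\]
The claim follows. In particular $|f_\varepsilon-f_0|\leqslant|\varepsilon|g$, so $f_\varepsilon$ is integrable. Equivalently, $L(\cdot,\eta,\dot\eta,u_\xi\circ\tau^{-1})$ is integrable, and so $\eta$ is admissible.

\medskip
\noindent\textbf{Step III: The first variation.} The difference $\delta=u_\eta\circ\tau-u_\xi$ vanishes at $a$ and solves
\[
\dot\delta=q_\varepsilon\delta+f_\varepsilon-f_0,\qquad q_\varepsilon(s)=\int_0^1\partial_rf\big(\varepsilon,s,u_\xi(s)+\sigma\delta(s)\big)\,d\sigma .
\]
Here $|q_\varepsilon|\leqslant2K$, so $|\delta|\leqslant|\varepsilon|e^{2K(b-a)}\|g\|_1$. It follows that $q_\varepsilon(s)\to L_r(s)$ almost everywhere as $\varepsilon\to0$. Minimality gives $\delta(b)=J(\eta)-J(\xi)\geqslant0$, and therefore
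\[
\int_a^be^{-\int_a^sq_\varepsilon}\,(f_\varepsilon-f_0)\,ds=e^{-\int_a^bq_\varepsilon}\,\delta(b)\geqslant0 .
\]
Divide by $\varepsilon$ and let $\varepsilon\to0$ from each side. By dominated convergence, \eqref{eq:derivative} and an integration by parts,
\[
0=\int_a^b\lambda\big\{(\bar\nu\cdot p-\nu_0E)\,\beta+\partial_\nu L\;\gamma\big\}\,ds=\int_S\Phi\beta\,ds .
\]

\medskip
\noindent\textbf{Step IV: Conclusion.} The function $\Phi$ is bounded on $S$. If $\Phi_S$ is its mean over $S$, then $\beta=(\Phi-\Phi_S)\mathbf 1_S$ satisfies \eqref{eq:beta}, and we get $\int_S(\Phi-\Phi_S)^2\,ds=0$. Thus $\Phi$ is almost everywhere constant on $S$. As $k\to\infty$, the sets $S$ increase to a set of full measure.
\end{proof}

\subsection{Erdmann condition and Herglotz equation}

Letting $\nu$ run through the standard basis of $\R\times\R^n$, we obtain both equations in integrated form.

\begin{Cor}\label{equations}
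Assume {\rm(L3)}, and let $\xi$ be a minimizer. Then \eqref{Gt} implies
\begin{equation}\label{eq:Erdmann}
\lambda(s)E(s)=\mathrm{const}-\int_a^s\lambda L_t\,d\sigma\quad\text{a.e.},
\end{equation}
and \eqref{Gx} implies
\begin{equation}\label{eq:Herglotz}
\lambda(s)p(s)=\mathrm{const}+\int_a^s\lambda L_x\,d\sigma\quad\text{a.e.}
\end{equation}
If $\xi$ is Lipschitz, both identities hold without \eqref{Gt} or \eqref{Gx}.
\end{Cor}

\subsection{Lipschitz estimates}

From now on (L1)--(L3) hold and $|x-y|\leqslant R$. Put
\[
T=b-a,\qquad\rho=R/T,\qquad A=\big(\Theta(\rho)+K|u|\big)e^{KT},\qquad M=(|u|+2AT)e^{KT}.
\]

\begin{Lem}\label{apriori}
The affine curve $\zeta\in\Gamma$ satisfies $|\dot u_\zeta|\leqslant A$, so $J(\zeta)\leqslant AT$. Every admissible $\xi$ with $J(\xi)\leqslant AT$ satisfies $|u_\xi|\leqslant M$.
\end{Lem}

\begin{proof}
By \eqref{eq:growth}, $|\dot u_\zeta|\leqslant\Theta(\rho)+K|u_\zeta|$, and the right-hand side is at most $A$ by Gronwall's inequality. Again by \eqref{eq:growth}, $\dot u_\xi\geqslant-A-K|u_\xi|$. So the negative and positive parts of $u_\xi$ satisfy
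\[
\tfrac d{ds}u_\xi^-\leqslant A+Ku_\xi^-,\qquad-\tfrac d{ds}u_\xi^+\leqslant A+Ku_\xi^+\qquad\text{a.e.}
\]
Apply Gronwall's inequality forward from $u_\xi^-(a)\leqslant|u|$, and backward from $u_\xi^+(b)\leqslant|u|+AT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{apriori}, $J(\xi)\leqslant AT$ and $|u_\xi|\leqslant M$. Put $\Psi=\Theta+KM$ and $\ell_s(v)=L(s,\xi(s),v,u_\xi(s))$. Then \eqref{eq:growth} gives
\begin{equation}\label{eq:ell}
|\ell_s(v)|\leqslant\Psi(|v|),\qquad\ell_s(v)\geqslant N|v|-\Psi(N)\quad(N\geqslant0),
\end{equation}
and convexity gives, for almost every $s$ and all $v$,
\begin{equation}\label{eq:convex}
\ell_s(v)\geqslant L(s)+p(s)\cdot(v-\dot\xi(s))=p(s)\cdot v-E(s).
\end{equation}
Let $\omega=\omega(s)$ be a unit vector with $p\cdot\omega=|p|$.

\medskip
\noindent\textbf{Step I: A bound at some times.} The mean of $L(s)$ is at most $A$, so $L(s)\leqslant A$ on a set of positive measure. On this set $|\dot\xi|\leqslant m:=A+\Psi(1)$ by \eqref{eq:ell}. Taking $v=\dot\xi+\omega$ in \eqref{eq:convex} gives $|p|\leqslant2\Psi(m+1)$ there. Hence, on this set,
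\[
|p|,\ |E|\leqslant F_1:=2(m+1)\Psi(m+1).
\]

\medskip
\noindent\textbf{Step II: A bound at almost all times.} Since $L(s)\geqslant-\Psi(0)$, we have $\int_a^b|L(s)|\,ds\leqslant(A+2\Psi(0))T$. Also $e^{-KT}\leqslant\lambda\leqslant e^{KT}$. Set
\[
F_2=e^{2KT}\big\{F_1+C\big(1+A+2\Psi(0)\big)T\big\}.
\]
Under \eqref{Gt}, Step I and \eqref{eq:Erdmann} give $|E|\leqslant F_2$ a.e. Under \eqref{Gx}, Step I and \eqref{eq:Herglotz} give $|p|\leqslant F_2$ a.e. Now $v=\omega$ in \eqref{eq:convex} yields $|p|\leqslant E+\Psi(1)$. So in both cases $|p|\leqslant F_3:=F_2+\Psi(1)$ a.e.

\medskip
\noindent\textbf{Step III: Proof of (a).} Use \eqref{eq:ell} with $N=F_3+1$ and \eqref{eq:convex} with $v=0$:
\[
(F_3+1)|\dot\xi|-\Psi(F_3+1)\leqslant L(s)\leqslant\Psi(0)+F_3|\dot\xi| .
\]
Thus $|\dot\xi|\leqslant F_4:=\Psi(0)+\Psi(F_3+1)$ a.e. The explicit quantity $F_4=F_4(T,\rho)$ is defined for all $T,\rho\geqslant0$ and is nondecreasing in $T$, $\rho$ and $|u|$. Therefore $F(T,\rho)=\rho^2+\int_T^{T+1}\!\int_\rho^{\rho+1}F_4$ has all the properties in (a).

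\medskip
\noindent\textbf{Step IV: Proof of (b).} As $\xi$ is Lipschitz, both \eqref{eq:Erdmann} and \eqref{eq:Herglotz} hold. In particular $p$ has a continuous representative $\tilde p$. By (L1), the function $v\mapsto\tilde p(s)\cdot v-\ell_s(v)$ has exactly one maximum point $V(s)$ in the compact ball $|v|\leqslant F_4$. The map $V$ is bounded and has closed graph, so it is continuous. By \eqref{eq:convex}, $\dot\xi=V$ a.e. Hence $\xi$ is $C^1$, and so is $u_\xi$ by \eqref{eq:ODE}. Now $p$, $E$ and the integrands in \eqref{eq:Erdmann} and \eqref{eq:Herglotz} are continuous, so these identities hold everywhere and may be differentiated. Since $\lambda$ is $C^1$ and positive, with $\dot\lambda=-L_r\lambda$, we find that $p$ and $E$ are $C^1$ and that \eqref{eq:both} holds.
\end{proof}

\begin{Rem}
If $L$ is $C^2$ and $L_{vv}$ is positive definite, the implicit function theorem applied to $L_v(s,\xi,\dot\xi,u_\xi)=p$ shows that $\xi$ is $C^2$. Then $u_\xi$ and $p$ are $C^2$ by \eqref{eq:ODE} and \eqref{eq:both}.
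\end{Rem}

\begin{Rem}
It is noted in \cite[Remark 1.1]{CCJWY} that $C_1$ may be merely integrable. Our proof covers this too. Suppose $|\partial_\nu L|\leqslant C_1(t)+C|L|$ with $C_1\in L^1([a,b])$, extended by zero. If $\nu_0=0$, time is not displaced, and Step II of Theorem \ref{balance} holds with a multiple of $C_1(s)+|L(s)|$ as the bound outside $S$. If $\nu=(1,0)$ and $h=|\varepsilon|\,\|\gamma\|_\infty$, Gronwall's inequality gives
\[
|f_\varepsilon(s)-f_0(s)|\leqslant e^{Ch}\Big(\int_{s-h}^{s+h}C_1\,d\sigma+Ch|L(s)|\Big),\qquad s\notin S.
\]
After division by $|\varepsilon|$, the right-hand side converges in $L^1$. So $\|f_\varepsilon-f_0\|_1=O(\varepsilon)$, and Vitali's theorem replaces dominated convergence in Step III. In $F_2$, one adds $\|C_1\|_1$ inside the braces.
\end{Rem}

\section{Application to Hamilton-Jacobi equations of contact type}\label{sec:HJ}

Assume (L1)--(L3) and one of (L4), (L4'). By \eqref{eq:growth}, the supremum defining $H$ can locally be taken over a fixed ball, so $H$ is continuous. Let $\phi:\R^n\to\R$ be lower semicontinuous and Lipschitz in the large, that is, $|\phi(x)-\phi(y)|\leqslant\kappa_1+\kappa_2|x-y|$ for some constants $\kappa_1,\kappa_2\geqslant0$. Its Lax-Oleinik evolution is
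\[
U(t,x)=\inf_\xi u_\xi(t),
\]
where $\xi$ ranges over the admissible curves on $[0,t]$ with $\xi(t)=x$ and free initial point, and $u_\xi(0)=\phi(\xi(0))$. Such a curve is \emph{$\varepsilon$-optimal} for $(t,x)$ if $u_\xi(t)\leqslant U(t,x)+\varepsilon$. The next result includes \cite[Proposition 3.9]{CCJWY} and, as there, rests on the usual dynamic programming argument.

\begin{Pro}
The function $U$ is finite and locally Lipschitz on $(0,\infty)\times\R^n$. It solves the equation in \eqref{HJ} in the viscosity sense, and $U(t,x)\to\phi(x)$ as $t\to0^+$ for every $x$.
\end{Pro}

\begin{proof}
Let $t\leqslant t_1$, let $x$ stay in a bounded set, and take $\Theta,K,C$ for the interval $[0,t_1]$.

\medskip
\noindent\textbf{Step I: Finiteness and initial values.} The constant curve gives $U(t,x)\leqslant\phi(x)+O(t)$ by Lemma \ref{apriori}. For any competitor $\xi$, starting at $y$, we can write $\dot u_\xi=L(s,\xi,\dot\xi,0)+q(s)u_\xi$ with $|q|\leqslant K$. Solving this equation and using \eqref{eq:growth}, we get
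\begin{equation}\label{eq:lower}
u_\xi(t)\geqslant e^{\int_0^tq}\phi(y)+e^{-Kt}N|x-y|-te^{Kt}\Theta(N)\qquad(N\geqslant0).
\end{equation}
The choice $N=e^{Kt_1}(1+\kappa_2e^{Kt_1})$ yields $u_\xi(t)\geqslant|x-y|-\mathrm{const}$. So $U$ is finite, and $1$-optimal curves start in a bounded set, on which $\phi$ is bounded. If $y_t$ is the initial point of a $t$-optimal curve, then \eqref{eq:lower} gives, for each fixed $N$,
\[
\phi(y_t)+N|x-y_t|\leqslant U(t,x)+o(1)\leqslant\phi(x)+o(1)\qquad(t\to0^+).
\]
Hence $y_t\to x$, and $U(t,x)\to\phi(x)$ by lower semicontinuity.

\medskip
\noindent\textbf{Step II: Lipschitz continuity.} Let $Q\subset(0,t_1)\times\R^n$ be compact. An $\varepsilon$-optimal curve may be replaced by a minimizer with the same endpoints (Proposition \ref{existence}). By Step I, Lemma \ref{apriori} and Theorem \ref{main}, there is a constant $B$ such that every $(t,x)\in Q$ has, for every $\varepsilon\in(0,1]$, an $\varepsilon$-optimal curve with
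\begin{equation}\label{eq:B}
|\dot\xi|,\ |u_\xi|,\ |\dot u_\xi|\leqslant B .
\end{equation}
Let $(t',x')\in Q$, with $h=|t-t'|+|x-x'|>0$ small. Follow $\xi$ until time $t-2h$, then move at constant velocity to $(t',x')$. The last piece lasts between $h$ and $3h$, so its speed is at most $2B+1$. Lemma \ref{apriori} gives
\[
U(t',x')\leqslant u_\xi(t-2h)+O(h)\leqslant U(t,x)+\varepsilon+O(h),
\]
with constants depending only on $Q$. Let $\varepsilon\to0$ and exchange the two points.

\medskip
\noindent\textbf{Step III: The viscosity inequalities.} Let $\psi$ be $C^1$. Suppose that $U-\psi$ has a local maximum at $(t,x)$, and let $v\in\R^n$. Take an $h^2$-optimal curve $\xi$ for $(t-h,x-hv)$ and extend it with velocity $v$ up to time $t$. Since $U$ is continuous,
\begin{align*}
\psi(t,x)-\psi(t-h,x-hv)&\leqslant U(t,x)-U(t-h,x-hv)\\
&\leqslant u_\xi(t)-u_\xi(t-h)+h^2=hL(t,x,v,U(t,x))+o(h).
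\end{align*}
Divide by $h$, let $h\to0^+$ and maximize over $v$. This gives $D_t\psi+H(t,x,D_x\psi,U)\leqslant0$ at $(t,x)$.

At a local minimum, take an $h^2$-optimal curve for $(t,x)$ satisfying \eqref{eq:B}. For small $h$,
\[
\psi(t,x)-\psi(t-h,\xi(t-h))\geqslant U(t,x)-U(t-h,\xi(t-h))\geqslant u_\xi(t)-u_\xi(t-h)-h^2 .
\]
By the definition of $H$, it follows that
\[
\int_{t-h}^t\big\{D_t\psi(s,\xi)+H(s,\xi,D_x\psi(s,\xi),u_\xi)\big\}\,ds\geqslant-h^2 .
\]
On $[t-h,t]$, the pair $(\xi,u_\xi)$ is within $O(h)$ of $(x,U(t,x))$. Dividing by $h$ and letting $h\to0^+$ gives $D_t\psi+H(t,x,D_x\psi,U)\geqslant0$ at $(t,x)$.
\end{proof}

\appendix

\section{Existence of minimizers}\label{sec:existence}

We use the classical lower semicontinuity theorem \cite{Ioffe} in the following form. If $\Lambda(s,x,v)$ is bounded below, measurable in $s$, continuous in $(x,v)$ and convex in $v$, then on a compact interval $\xi\mapsto\int\Lambda(s,\xi,\dot\xi)\,ds$ is sequentially weakly lower semicontinuous in $W^{1,1}$.

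\begin{Pro}[{\cite[Proposition 1.2]{CCJWY}}]\label{existence}
Under {\rm(L1)--(L3)}, the functional $J$ has a minimizer.
\end{Pro}

\begin{proof}
By Lemma \ref{apriori} there is a minimizing sequence with $J(\xi_j)\leqslant AT$, and the functions $u_j=u_{\xi_j}$ satisfy
\[
|u_j|\leqslant M,\qquad\dot u_j+c_0+KM\geqslant\theta_0(|\dot\xi_j|)\geqslant0 .
\]
Thus $\int_a^b\theta_0(|\dot\xi_j|)\,ds$ is bounded, so $\{\dot\xi_j\}$ is equi-integrable. Moreover, the functions $u_j(s)+(c_0+KM)s$ are nondecreasing. By the theorems of Dunford-Pettis and Helly, along a subsequence $\xi_j\rightharpoonup\xi\in\Gamma$ in $W^{1,1}$ and $u_j\to w$ at every point. In particular $w(a)=u$ and $w(b)=u+\inf J$.

Replacing $u_j$ by $w$ in $\int L(s,\xi_j,\dot\xi_j,u_j)\,ds$ costs at most $K\|u_j-w\|_1\to0$. Lower semicontinuity, with $\Lambda(s,x,v)=L(s,x,v,w(s))$, therefore gives
\[
\int_s^{s'}L(\sigma,\xi,\dot\xi,w)\,d\sigma\leqslant w(s')-w(s)\qquad(a\leqslant s<s'\leqslant b).
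\]
So $\xi$ is admissible, and $d=u_\xi-w$ satisfies $d(a)=0$ and $d(s')\leqslant d(s)+K\int_s^{s'}|d|$. For fixed $s'>a$, let $s$ tend to the supremum of $\{s<s':d(s)\leqslant0\}$ from within this set. We obtain $d^+(s')\leqslant K\int_a^{s'}d^+$, so $d\leqslant0$ by Gronwall's inequality. Hence $J(\xi)\leqslant w(b)-u=\inf J$.
\end{proof}

\end{document}
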